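\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Heat exchange across a Koiter shell]{Heat exchange across a Koiter shell:\\ weak solutions from a single Galerkin limit}
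\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitra and Schwarzacher proved that two incompressible Navier--Stokes--Fourier fluids separated by a non-linear Koiter shell admit an energy conserving weak solution, for every thermal conductivity $\lambda\in[0,\infty]$ of the shell. We give a short, self-contained proof of their theorem. The velocity is approximated by an explicit lifting of the shell velocity plus fixed Eulerian modes, which are switched off when the shell comes close to them. The kinetic energy lost in switching is returned as heat. Each step consists of an ordinary differential equation and a linear heat equation. There is one limit passage, and neither a regularization nor a fixed point argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns two incompressible heat conducting fluids which fill a container and are kept apart by a closed elastic shell. The shell is moved by the fluids and lets heat pass between them, and the viscosities depend on the temperature. Mitra and Schwarzacher \cite{MS} showed that weak solutions exist for as long as the geometry does not degenerate. Our purpose is to prove their theorem by a more elementary route.

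Let $\Omega\subset\R^3$ be a bounded smooth domain and $\Gamma=\R^2/\mathbb Z^2$. The reference shell is the boundary of a domain $\Omega^2_o\Subset\Omega$. It is parametrized by a $C^4$ embedding $\varphi:\Gamma\to\R^3$ and has outer unit normal $\nu=\partial_1\varphi\times\partial_2\varphi/|\partial_1\varphi\times\partial_2\varphi|$. We fix a tubular neighborhood, that is, numbers $a_-<0<a_+$ such that
\[
\Lambda(y,z)=\varphi(y)+z\nu(y)
\]
is a $C^3$ diffeomorphism of $\Gamma\times(a_-,a_+)$ onto an open subset of $\Omega$. A continuous displacement $\eta:\Gamma\to(a_-,a_+)$ defines
\[
\varphi_\eta=\varphi+\eta\nu,\qquad \Sigma_\eta=\varphi_\eta(\Gamma),\qquad \nu_\eta=\partial_1\varphi_\eta\times\partial_2\varphi_\eta .
\]
The region enclosed by $\Sigma_\eta$ is called $\Omega^2_\eta$, and $\Omega^1_\eta=\Omega\setminus\overline{\Omega^2_\eta}$. The velocities $u_i$, the temperatures $\theta_i$ and the displacement $\eta$ are to solve
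\begin{equation}\label{system}
\begin{aligned}
&\partial_tu_i+\dv(u_i\otimes u_i)=\dv T_i,\qquad \dv u_i=0 &&\text{in }\Omega^i_{\eta(t)},\\
&c_i\big(\partial_t\theta_i+\dv(\theta_iu_i)\big)-k_i\Delta\theta_i=\mu_i(\theta_i)|Du_i|^2&&\text{in }\Omega^i_{\eta(t)},\\
&\partial_{tt}\eta+DK(\eta)=\big((T_1-T_2)\circ\varphi_\eta\big)\nu_\eta\cdot\nu,\qquad u_i\circ\varphi_\eta=\partial_t\eta\,\nu&&\text{on }\Gamma,\\
&k_i\nabla\theta_i\cdot\nu_\eta/|\nu_\eta|=\lambda(\theta_1-\theta_2)&&\text{on }\Sigma_{\eta(t)},\\
&u_1=0,\qquad\partial_n\theta_1=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with initial values $(u_i^0,\theta^0_i,\eta^0,\eta^0_1)$ for $(u_i,\theta_i,\eta,\partial_t\eta)$. Here $Du$ is the symmetric gradient, $T_i=\mu_i(\theta_i)Du_i-p_i\mathbb I$ is the stress, and $K$ is the Koiter energy \eqref{K}. The viscosities follow the Vogel--Fulcher--Tammann law $\mu_i(\theta)=\mu_0^i\exp(\beta_i/(\theta-\gamma_i))$. The constants $c_i,k_i,\mu_0^i,\beta_i,\gamma_i$ are positive and $\lambda\in[0,\infty]$. For $\lambda=\infty$ the temperature and the heat flux are continuous across the shell.

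\subsection{Bounded energy weak solutions and the main result}

We drop the index $i$ for a function that is defined phase by phase. Thus $u$, $\theta$, $c$, $k$, $\mu$, $\zeta$ equal $u_i$, $\theta_i$, $c_i$, $k_i$, $\mu_i(\theta_i)$, $\zeta_i$ in $\Omega^i_{\eta(t)}$. Derivatives of $\theta$ and $\zeta$ are taken within each phase. We write $Q=(0,T)\times\Omega$ and $Q^i=\{(t,x)\in Q:x\in\Omega^i_{\eta(t)}\}$.

For $g\in W^{1,1}(\Omega^i_\eta)$ and a.e.\ $y$, the function $z\mapsto g(\Lambda(y,z))$ has a one-sided limit at $z=\eta(y)$. This limit is the trace $\tr_ig(y)$; it is the usual trace if $\eta\in C^1$. We put $[g]=\tr_1g-\tr_2g$, and $\int_{\Sigma_\eta}$ means integration over $\Gamma$ against $|\nu_\eta|\,dy$.

The two velocities are combined into one element of a Hilbert space,
\[
U=(u,\partial_t\eta)\in\cH:=L^2(\Omega;\R^3)\times L^2(\Gamma),\qquad U^0=(u^0,\eta_1^0).
\]
Test functions $\Phi=(\psi,b)$ are taken from
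\[
\cT=H^1(0,T;\cH)\cap L^4\big(0,T;H^1_0(\Omega;\R^3)\times H^2(\Gamma)\big).
\]
We call $\Phi\in\cT$ \emph{admissible} if $\dv\psi=0$ and $\tr\psi=b\nu$. For $\lambda=\infty$ the following convention applies throughout: $\zeta_1=\zeta_2$, and all terms containing $\lambda$ are omitted.

\begin{definition}\label{def}
A triple $(u,\theta,\eta)$ is a \emph{bounded energy weak solution} on $(0,T)$ if the following hold. Items (iii), (iv), (vi) and (vii) are required for all $t$ in a set of full measure that does not depend on the test functions.

\smallskip\noindent(i) \emph{Regularity.} We have $\eta\in C([0,T]\times\Gamma;(a_-,a_+))$ and $\eta(0)=\eta^0$. For all $0<s<\frac12$, $1\le q<\frac53$ and $1\le p<\frac54$,
\begin{gather*}
u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega)),\qquad
\theta\in L^\infty(0,T;L^1(\Omega))\cap L^q(Q),\qquad \nabla\theta_i\in L^p(Q^i),\\
\eta\in L^\infty(0,T;H^2(\Gamma))\cap L^2(0,T;H^{2+s}(\Gamma)),\qquad
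\partial_t\eta\in L^\infty(0,T;L^2(\Gamma))\cap L^2(0,T;H^s(\Gamma)).
\end{gather*}
(ii) \emph{Constraints.} $\dv u=0$ and $\tr_1u=\tr_2u=\partial_t\eta\,\nu$. If $\lambda=\infty$, then $[\theta]=0$.

\smallskip\noindent(iii) \emph{Momentum balance.} For every admissible $\Phi=(\psi,b)$,
\begin{equation}\label{mom}
(U(t),\Phi(t))_\cH-(U^0,\Phi(0))_\cH=\int_0^t\Big((U,\partial_t\Phi)_\cH+\int_\Omega(u\otimes u-\mu Du):\nabla\psi-\langle DK(\eta),b\rangle\Big).
\end{equation}
(iv) \emph{Heat inequality.} For all Lipschitz functions $\zeta_1,\zeta_2\ge0$ on $\overline Q$,
\begin{multline}\label{heat}
\int_\Omega(c\theta\zeta)(t)-\int_\Omega c\theta^0\zeta(0)+\int_0^t\!\!\int_\Omega\big(k\nabla\theta\cdot\nabla\zeta-c\theta(\partial_t+u\cdot\nabla)\zeta\big)\\
+\lambda\int_0^t\!\!\int_{\Sigma_\eta}[\theta][\zeta]\ \ge\ \int_0^t\!\!\int_\Omega\mu|Du|^2\zeta .
\end{multline}
(v) \emph{Positivity.} $\theta\ge\gamma$ a.e.\ in $Q$, where $\gamma$ is the lower bound of $\theta^0$ in Theorem \ref{main}.

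\smallskip\noindent(vi) \emph{Conservation of energy.}
\begin{equation}\label{energy}
\tfrac12\|U(t)\|_\cH^2+K(\eta(t))+\int_\Omega(c\theta)(t)=\mathbb E_0:=\tfrac12\|U^0\|_\cH^2+K(\eta^0)+\int_\Omega c\theta^0 .
\end{equation}
(vii) \emph{Entropy inequality.} For every concave non-decreasing $S\in C^2(0,\infty)$ and every Lipschitz function $\phi=\phi(t)\ge0$,
\begin{multline}\label{entropy}
\phi(t)\int_\Omega(cS(\theta))(t)-\phi(0)\int_\Omega cS(\theta^0)-\int_0^t\phi'\int_\Omega cS(\theta)\\
\ge-\int_0^t\phi\,\Big(\int_\Omega kS''(\theta)|\nabla\theta|^2+\lambda\int_{\Sigma_\eta}[\theta][S'(\theta)]\Big).
\end{multline}
\end{definition}

This is \cite[Definition 1]{MS}, with the entropy inequality integrated in time and with larger classes of test functions. The monotone entropies of \cite{MS} are understood to be non-decreasing, as in Section 4 of that paper.

\begin{theorem}[Mitra--Schwarzacher]\label{main}
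Let $\lambda\in[0,\infty]$. Assume that $\eta^0\in H^2(\Gamma)$ takes values in $(a_-,a_+)$, and that $\eta_1^0\in L^2(\Gamma)$, $u^0\in L^2(\Omega)$ and $\theta^0\in L^1(\Omega)$, with $\theta^0\ge\gamma>\max\{\gamma_1,\gamma_2\}$. Then there are $T_F\in(0,\infty]$ and a triple $(u,\theta,\eta)$ which is a bounded energy weak solution of \eqref{system} on $(0,T)$ for every $T<T_F$. If $T_F<\infty$, then $\lim_{t\nearrow T_F}\eta(t,y)\in\{a_-,a_+\}$ for some $y\in\Gamma$.
\end{theorem}

\begin{remark}
In \cite{MS} one also assumes $\bar\gamma(\eta^0)>0$, where $\bar\gamma$ is the leading coefficient in \eqref{GR}, and the solution may also end because $\bar\gamma(\eta)\to0$. Up to a positive factor, $\bar\gamma$ is the Jacobian of $\Lambda$, so it is positive in the tubular neighborhood.\footnote{Injectivity of $\Lambda$ is enough for this. It forbids a change of sign of $\bar\gamma=(1-z\kappa_1(y))(1-z\kappa_2(y))$, where $\kappa_1,\kappa_2$ are the principal curvatures. A zero would therefore be a double root, for all nearby $y$ as well. The surface would then be locally a sphere, and its normals would meet.} Hence Theorem \ref{main} contains the statement of \cite{MS}. As there, $U^0$ need not satisfy a compatibility condition. The kinetic energy of its incompatible part becomes heat at $t=0$, which \eqref{heat} permits.
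\end{remark}

\subsection{Novelty and significance}

The theorem is not new; the contribution is its proof. The only other proof we know, that of \cite{MS}, follows the variational method of \cite{BKS}. It passes to the limit successively in a velocity scale, an acceleration scale and a higher order regularization. In the first two limits the dissipation has to be shown to converge strongly. The last two use the abstract compactness theorem of \cite{MuSch}.

Here there is one approximation and one limit. The fluid lives on the fixed domain $\Omega$, and neither the Koiter energy nor the stress is regularized. A single estimate of double differences and a single density argument provide the compactness of the mechanical unknowns. All values of $\lambda$ are treated together. Besides textbook facts on Sobolev spaces and ordinary differential equations, we use only the two classical results stated in Subsection \ref{tools}.

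\subsection{Ideas and strategy}

A velocity that is compatible with the shell is the sum of a lifting of $\partial_t\eta$ and a solenoidal field vanishing on $\Sigma_\eta$. The lifting is given by a formula. The second summand can be approximated by fields that vanish \emph{near} $\Sigma_\eta$. We therefore fix a countable family of solenoidal fields once and for all, and on each short time step we use those members that keep clear of the shell. When the selection changes, we project the velocity orthogonally onto the new space. This has three consequences.
\begin{enumerate}
\item The jump of the velocity is orthogonal to the test functions. So the momentum balance contains no error term, and the energy lost is a non-negative number that we add to the heat source.
\item The approximate velocity is $C^1$ in space and transports the shell exactly. In Lagrangian coordinates the heat equation is then a linear problem on a fixed domain. Delaying the viscosity by one step decouples it from the mechanics.
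\item The fluid modes do not depend on the geometry. Pairing the velocity with modes and liftings gives weak convergence at every time, and strong convergence follows as for the Navier--Stokes equations on a fixed domain.
\end{enumerate}

\subsection{Bibliographical remarks}

Several ingredients are borrowed, although we prove them in the form we need. The model, the notion of solution and the principle of turning artificial dissipation into heat are taken from \cite{MS}. The $H^{2+s}$ estimate by double differences is the idea of Muha and Schwarzacher \cite{MuSch}, as is the correction of a test function by a weighted mean. The extension along normal lines, the splitting of the velocity into a shell part and an interior part, and the trace and embedding theorems with a small loss are found in Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}. We replace the Bogovski\u{\i} correction of \cite{MuSch} by an explicit formula of a kind familiar for flat plates. Moving test functions away from the structure goes back at least to Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG}. The step from weak convergence at each time to strong convergence is Hopf's \cite{Hopf}. The temperature estimates are those of Boccardo and Gallou\"et \cite{BG}, used for incompressible heat conducting fluids in \cite{BFM}.

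When the motion of the domain is prescribed, time slicing is a known device \cite{CNO}, and so is projection between changing discrete spaces \cite{GL}. The Galerkin constructions for shells that we know transport the basis with the geometry and recover the coupling by a fixed point; see \cite{LR} and the recent papers \cite{Min,MR}. Of these, \cite{Min} uses a single fixed point for time-periodic plates, and \cite{MR} gives a direct proof of strong $H^2$ convergence under a slip condition. Neither involves temperature. Compressible heat conducting fluids with an elastic boundary are studied in \cite{BS,MMNRT}.

\subsection{The structure of the paper}

Section \ref{sec2} collects the facts on the Koiter energy and the geometry. Section \ref{sec3} constructs the approximation and derives uniform bounds. Section \ref{sec4} passes to the limit and extends the solution to its maximal interval.

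\section{Koiter energy, geometry of the interface and key lemmas}\label{sec2}

In this section $a_-<m<M<a_+$ are fixed. Constants may depend on $m$ and $M$ unless we say otherwise.

\subsection{The Koiter energy}

The Jacobian $J=\det\nabla\Lambda>0$ is a polynomial in $z$ whose coefficients are $C^2$ in $y$. We put
\[
J_\eta(y)=J(y,\eta(y))=\nu\cdot\nu_\eta,\qquad \bar\gamma(\eta)=J_\eta/|\partial_1\varphi\times\partial_2\varphi| .
\]
The changes of metric and of curvature are
\begin{equation}\label{GR}
\begin{aligned}
\mathbb G_{ij}(\eta)&=\partial_i\varphi_\eta\cdot\partial_j\varphi_\eta-\partial_i\varphi\cdot\partial_j\varphi=\partial_i\eta\,\partial_j\eta+G^0_{ij}(y,\eta),\\
\mathbb R_{ij}(\eta)&=\frac{\partial_{ij}\varphi_\eta\cdot\nu_\eta}{|\partial_1\varphi\times\partial_2\varphi|}-\partial_{ij}\varphi\cdot\nu=\bar\gamma(\eta)\,\partial_{ij}\eta+R^0_{ij}(y,\eta,\nabla\eta).
\end{aligned}
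\end{equation}
Expanding $\varphi_\eta=\varphi+\eta\nu$ shows that $G^0$ and $R^0$ are polynomials in $(\eta,\nabla\eta)$ with $C^1$ coefficients. Since $\nu_\eta$ is affine in $\nabla\eta$, the term $R^0$ is at most quadratic in $\nabla\eta$. The energy is
\begin{equation}\label{K}
K(\eta)=\frac{h_{th}}4\int_\Gamma\mathcal A\mathbb G(\eta):\mathbb G(\eta)+\frac{h_{th}^3}{48}\int_\Gamma\mathcal A\mathbb R(\eta):\mathbb R(\eta),
\end{equation}
where $h_{th}>0$ is the thickness. Of the elasticity tensor $\mathcal A(y)$ we use only that it is $C^1$, symmetric and uniformly positive definite on symmetric matrices. Since $H^2(\Gamma)\subset W^{1,r}(\Gamma)$ for all $r<\infty$, the functional $K$ is a continuous polynomial on $H^2(\Gamma)$. In particular $DK:H^2\to H^{-2}$ is continuous and bounded on bounded sets.

For $h\in\R^2$ let $\delta_hf=f(\cdot+h)-f$. The adjoint of $\delta_h$ is $\delta_{-h}$, and Fourier series give
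\begin{equation}\label{dd}
\|\delta_{-h}\delta_hf\|_{H^{r-2s}}\le C|h|^{2s}\|f\|_{H^r}\qquad(r\in\R,\ 0\le s\le1).
\end{equation}

\begin{lemma}\label{koiter}
Let $L>0$.
\begin{enumerate}
\item[(a)] Let $\eta(t,y)\in(a_-,a_+)$ be continuous, with $\frac12\|\partial_t\eta\|_{L^2}^2+K(\eta)\le L$ a.e.\ in a time interval. Then on this interval
\begin{equation}\label{holder}
\|\eta(t)-\eta(t')\|_{L^\infty}\le C_0|t-t'|^{1/3},
\end{equation}
where $C_0=C_0(L)$ does not depend on $m,M$.
\item[(b)] If $\eta\in H^2(\Gamma;[m,M])$ and $K(\eta)\le L$, then $\|\eta\|_{H^2}\le C$. Moreover, for $0<s<\frac12$ and $|h|\le1$,
\begin{equation}\label{garding}
\|\delta_h\nabla^2\eta\|_{L^2}^2\le C\big(\langle DK(\eta),\delta_{-h}\delta_h\eta\rangle+C|h|^{2s}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The interval $(a_-,a_+)$ is bounded, so $|\nabla\eta|^2\le C(1+|\mathbb G(\eta)|)$ and $\|\eta\|_{W^{1,4}}\le C(L)$. Apply the Gagliardo--Nirenberg inequality $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/3}\|f\|_{W^{1,4}}^{2/3}$ to $f=\eta(t)-\eta(t')$.

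(b) The $W^{1,4}$ bound controls $R^0$ in $L^2$, and $\bar\gamma(\eta)$ is bounded away from zero. This gives the $H^2$ bound. Differentiating \eqref{K} yields
\[
\langle DK(\eta),b\rangle=\int_\Gamma(\mathbb A\nabla^2\eta+F_2):\nabla^2b+F_1\cdot\nabla b+F_0\,b,\qquad \mathbb A=\frac{h_{th}^3}{24}\bar\gamma(\eta)^2\mathcal A,\quad F_2=\frac{h_{th}^3}{24}\bar\gamma(\eta)\mathcal AR^0 .
\]
Here $F_1$ is affine in $\nabla^2\eta$, with coefficients polynomial in $(\eta,\nabla\eta)$. The term $F_0$ has the same form, plus a quadratic form in $\nabla^2\eta$ with bounded coefficients. Hence we have bounds for
\[
F_0\text{ in }L^1,\qquad F_1\text{ in }L^{1/(1-s)},\qquad F_2\text{ in }W^{1,4/3}\subset H^{1/2},\qquad\mathbb A\text{ in }W^{1,4}\subset C^{1/2}.
\]
Take $b=\delta_{-h}\delta_h\eta$. By \eqref{dd} and the embedding $H^{2-2s}\subset L^\infty\cap W^{1,1/s}$, the terms with $F_0$ and $F_1$ are at most $C|h|^{2s}$ in absolute value. The remaining term is
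\[
\int_\Gamma\big(\mathbb A(\cdot+h)\,\delta_h\nabla^2\eta+(\delta_h\mathbb A)\nabla^2\eta+\delta_hF_2\big):\delta_h\nabla^2\eta\ \ge\ C^{-1}\|\delta_h\nabla^2\eta\|_{L^2}^2-C|h|^{1/2}\|\delta_h\nabla^2\eta\|_{L^2}.
\]
Young's inequality and $|h|\le|h|^{2s}$ give \eqref{garding}.
\end{proof}

\subsection{Traces and embeddings}

\begin{lemma}\label{embed}
Let $\eta\in C^2(\Gamma;[m,M])$ with $\|\eta\|_{H^2}\le L$, and let $1\le r<6$ and $0<s<\frac12$. Then
\[
\|g\|_{L^r(\Omega^i_\eta)}+\|\tr_ig\|_{H^s(\Gamma)}\le C(L,r,s)\|g\|_{H^1(\Omega^i_\eta)} .
\]
\end{lemma}

\begin{proof}
We treat $i=2$; the other case is symmetric. Fix $m'\in(a_-,m)$. Up to a null set, $\Omega^2_\eta$ is the union of the fixed domain $\Omega^2_{m'}$, on which Sobolev's inequality holds, and the layer $m'<z<\eta(y)$. Flatten the layer by setting
\[
g^\flat(y,\sigma)=g\big(\Lambda(y,m'+\sigma(\eta(y)-m'))\big),\qquad 0<\sigma<1 .
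\]
The Jacobian of this substitution is bounded above and below, and $|\nabla g^\flat|\le C(1+|\nabla\eta|)|\nabla g|^\flat$. By H\"older's inequality $\|g^\flat\|_{W^{1,p}}\le C\|g\|_{H^1}$ for each $p<2$. On $\Gamma\times(0,1)$ the space $W^{1,p}$ embeds in $L^{3p/(3-p)}$, and its traces lie in $W^{1-1/p,p}(\Gamma)\subset H^{2-3/p}(\Gamma)$. Take $p$ close to $2$.
\end{proof}

\begin{lemma}\label{traceconv}
Let $\eta_n\to\eta$ in $C([0,T]\times\Gamma;[m,M])$, and let $Q^i_n$ and $Q^i$ be the corresponding phases. Suppose that $g_n\to g$ in $L^1(Q)$ and that $\|g_n\|_{L^p(Q^i_n)}+\|\nabla g_n\|_{L^p(Q^i_n)}\le C$ for some $1<p<\infty$. Then $\one_{Q^i_n}\nabla g_n\rightharpoonup\one_{Q^i}\nabla g$ in $L^p(Q)$, and $\tr_ig_n\to\tr_ig$ in $L^r((0,T)\times\Gamma)$ for $1\le r<p$.
\end{lemma}

\begin{proof}
A compact subset of either phase of $\eta$ lies in the same phase of $\eta_n$ for large $n$, and the interface is a null set. This identifies the weak limit. For the traces let $i=2$. For small $\delta>0$ put $A_\delta^n=\delta^{-1}\int_{\eta_n-\delta}^{\eta_n}g_n\circ\Lambda\,dz$, and define $A_\delta$ in the same way from $\eta$ and $g$. Then
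\[
|\tr_2g_n-A^n_\delta|\le\int_{\eta_n-\delta}^{\eta_n}|\partial_z(g_n\circ\Lambda)|\,dz,\qquad\text{so}\qquad\|\tr_2g_n-A^n_\delta\|_{L^p}\le C\delta^{1-1/p},
\]
and likewise for $g$. For fixed $\delta$ the functions $A^n_\delta$ are bounded in $L^p$ and converge to $A_\delta$ in $L^1$. So the traces are bounded in $L^p$ and converge in $L^1$.
\end{proof}

\subsection{An explicit solenoidal extension}

Choose $\chi\in C_c^\infty(a_-,a_+)$ equal to $1$ near $[m,M]$. For a function $\beta$ on $\Gamma$ with mean zero, define
\[
(E\beta)\circ\Lambda=\frac1J\,\nabla\Lambda\begin{pmatrix}-\chi'(z)\,\nabla\Delta^{-1}\beta(y)\\ \chi(z)\,\beta(y)\end{pmatrix},
\]
and let $E\beta=0$ outside the tubular neighborhood. The column vector has zero divergence in $(y,z)$, and $E\beta$ is its Piola transform. Therefore $\dv E\beta=0$. For $z$ near $[m,M]$ we have $E\beta=\beta\nu/J$. Since $J$ and $\nabla\Lambda$ are $C^2$, the formula shows that
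\begin{equation}\label{Ebounds}
E:L^2\to L^2,\quad E:H^1\to H^1_0,\quad E:C^2\to C^1\ \text{ are bounded},\qquad\Big|\int_\Omega v\cdot E\beta\Big|\le C\|v\|_{H^1}\|\beta\|_{H^{-1}} .
\end{equation}
For $\eta\in C(\Gamma;[m,M])$ and $b\in L^2(\Gamma)$ we set
\[
\langle b\rangle_\eta=\frac{\int_\Gamma J_\eta b}{\int_\Gamma J_\eta},\qquad
\cF_\eta b=\Big(E\big(J_\eta(b-\langle b\rangle_\eta)\big),\ b-\langle b\rangle_\eta\Big)\in\cH .
\]
The map $(\eta,b)\mapsto\cF_\eta b$ is continuous into $\cH$, and $\cF_\eta1=0$. On $\Sigma_\eta$ the first component of $\cF_\eta b$ equals the second component times $\nu$.

\subsection{Fields that vanish near the shell}

Let $C^\infty_{c,\sigma}(O)$ denote the smooth solenoidal fields with compact support in $O$. We fix a sequence $(w_l)\subset C^\infty_{c,\sigma}(\Omega)$ such that, for every open $O\subset\Omega$, the $w_l$ supported in $O$ are $H^1$-dense in $C^\infty_{c,\sigma}(O)$. To obtain it, take a countable dense set for each finite union of rational balls in $\Omega$. We call $w_l$ \emph{free for $\eta$} if $\supp w_l\cap\Sigma_\eta=\emptyset$.

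For $\eta\in C(\Gamma;[m,M])$ let $\cH_\eta$ be the space of all $(v,\xi)\in\cH$ with
\begin{equation}\label{Heta}
\int_{\Omega^2_\eta}v\cdot\nabla g=\int_\Gamma J_\eta\,\xi\;g\circ\varphi_\eta=-\int_{\Omega^1_\eta}v\cdot\nabla g\qquad\text{for all }g\in C^\infty(\R^3).
\end{equation}
This condition is stable under limits:
\begin{equation}\label{stable}
\eta_n\to\eta\text{ uniformly},\quad V_n\in\cH_{\eta_n},\quad V_n\rightharpoonup V\text{ in }\cH\quad\Longrightarrow\quad V\in\cH_\eta .
\end{equation}
If $\eta\in C^1$ and $v\in C^1_c(\Omega)$ is solenoidal with $v\circ\varphi_\eta=\xi\nu$, then $(v,\xi)\in\cH_\eta$ by the divergence theorem. In particular $\cF_\eta b\in\cH_\eta$ for smooth $\eta$ and $b$. By \eqref{stable} this holds for all $\eta$ and $b$.

\begin{lemma}\label{density}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\eta\in C(\Gamma;[m,M])$. Consider the elements $\cF_\eta b$, with $b$ a real trigonometric monomial, and $(w_l,0)$, with $w_l$ free for $\eta$. Their closed span in $\cH$ contains $\cH_\eta$.
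\item[(b)] Let $\eta\in H^1((0,T)\times\Gamma)\cap C([0,T]\times\Gamma;[m,M])$ and let $(\psi,0)\in\cT$ be admissible. Then $(\psi,0)$ is a limit in $\cT$ of finite sums of terms $(\alpha(t)w_l,0)$, where $\alpha\in H^1(0,T)$ and $w_l$ is free for $\eta(t)$ for all $t\in\supp\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compactly supported $C^3$ vector field on $\R^3$ that equals $\nu(y)$ at $\Lambda(y,z)$ for $z$ near $[m,M]$ and equals the inner normal on $\partial\Omega$. Let $Y_\delta$ be its flow. For $\delta>0$ we have $Y_\delta(\overline{\Omega^1_\eta})\subset\Omega^1_\eta$ and $Y_{-\delta}(\overline{\Omega^2_\eta})\subset\Omega^2_\eta$. Let $Y_\delta^\#$ be the Piola transform, given by $(Y_\delta^\#v)\circ Y_\delta=\nabla Y_\delta\,v/\det\nabla Y_\delta$. It preserves solenoidal fields. Since $Y_\delta\to\mathrm{id}$ in $C^2$, it converges strongly to the identity on $L^2(\R^3)$ and on $H^1(\R^3)$ as $\delta\to0$. Put
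\[
v_\delta=Y_\delta^\#(\one_{\Omega^1_\eta}v)+Y_{-\delta}^\#(\one_{\Omega^2_\eta}v).
\]
This field has compact support in $\Omega\setminus\Sigma_\eta$.

(a) Let $V\in\cH_\eta$ have second component $\xi$. Taking $g=1$ in \eqref{Heta} gives $\langle\xi\rangle_\eta=0$. Hence $V-\cF_\eta\xi=(v,0)\in\cH_\eta$, and $\cF_\eta\xi$ lies in the closed span. By \eqref{Heta} both fields $\one_{\Omega^i_\eta}v$ are solenoidal in $\R^3$. So $v_\delta$ is solenoidal and tends to $v$ in $L^2$. A mollification of $v_\delta$ belongs to $C^\infty_{c,\sigma}(\Omega\setminus\Sigma_\eta)$ and can be approximated by free $w_l$.

(b) We first check that the weak derivatives of $\one_{Q^i}\psi$ in $(t,x)$ are $\one_{Q^i}\nabla_{t,x}\psi$. In tubular coordinates let $\rho_\varepsilon=\min\{1,(\eta-z)_+/\varepsilon\}$. Because $\psi$ vanishes at $z=\eta$,
\[
\int_0^T\!\!\int_\Gamma\!\int|\psi||\nabla_{t,y,z}\rho_\varepsilon|\le\int_0^T\!\!\int_\Gamma(1+|\nabla_{t,y}\eta|)\int_{\eta-\varepsilon}^\eta|\partial_z\psi|\le C\sqrt\varepsilon .
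\]
Letting $\varepsilon\to0$ in the product rule for $\rho_\varepsilon\psi$ proves the claim for $i=2$. The case $i=1$ follows by subtraction. Thus $(\one_{Q^i}\psi,0)\in\cT$, both fields are solenoidal, and $(\psi_\delta,0)\to(\psi,0)$ in $\cT$.

The field $\psi_\delta$ is supported in a compact subset of $[0,T]\times\Omega$ that misses the moving shell. After a partition of unity in time we may assume the following: there are a time interval $I$ and open sets $O'\Subset O\subset\Omega$ such that $\supp\psi_\delta\subset I\times O'$ and $O\cap\Sigma_{\eta(t)}=\emptyset$ for $t\in I$. After mollification in $x$ the field lies in $H^1(0,T;\mathcal Y)$, where $\mathcal Y$ is the closure of $C^\infty_{c,\sigma}(O)$ in $H^1$. Project it orthogonally in $\mathcal Y$ onto the span of the first $N$ fields $w_l$ supported in $O$, and let $N\to\infty$.
\end{proof}

\subsection{Two classical results}\label{tools}

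\emph{Lions' theorem} \cite[Theorem 10.9]{Brezis}. Let $\mathcal V\subset H\subset\mathcal V^*$ be a Gelfand triple of Hilbert spaces. Let $a(t;\cdot,\cdot)$ be bilinear forms on $\mathcal V$ that are measurable in $t$, uniformly bounded, and satisfy $a(t;Z,Z)\ge C^{-1}\|Z\|_{\mathcal V}^2-C\|Z\|_H^2$. Then for $F\in L^2(I;\mathcal V^*)$ and an initial value in $H$, the equation $\partial_t\Theta+a(t;\Theta,\cdot)=F$ has a unique solution in $L^2(I;\mathcal V)\cap H^1(I;\mathcal V^*)\subset C(\overline I;H)$.

\emph{The Aubin--Lions--Simon lemma} \cite[Corollary 4]{Simon}. Let $B_0\subset B_1\subset B_2$ be Banach spaces, the first embedding being compact, and let $1\le p<\infty$. A bounded sequence in $L^p(I;B_0)$ whose time derivatives are bounded in $L^1(I;B_2)$ is relatively compact in $L^p(I;B_1)$.

\section{The approximation layer}\label{sec3}

Let $d$ be the distance from the range of $\eta^0$ to $\{a_-,a_+\}$, and let $C_0=C_0(\mathbb E_0+1)$ be the constant in \eqref{holder}. We set
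\begin{equation}\label{T}
m=a_-+\frac d4,\qquad M=a_+-\frac d4,\qquad T=\Big(\frac d{4C_0}\Big)^3 .
\end{equation}
The only approximation parameter is $n\in\mathbb N$. Put $\tau=T/n^3$, $t_j=j\tau$ and $I_j=[t_j,t_{j+1})$ for $0\le j<n^3$, the last interval being closed. Let $\cP_n$ be the real trigonometric polynomials of degree at most $n$, and let $P_n$ be the $L^2$ projection onto $\cP_n$. We take $n\ge\gamma$ so large that $\|P_n\eta^0-\eta^0\|_{L^\infty}\le d/4$ and $K(P_n\eta^0)\le K(\eta^0)+1$. The symbols $c_n$, $k_n$, $\zeta_n$ denote $c$, $k$, $\zeta$ formed with the phases of $\eta_n$.

\subsection{The scheme}

We start from $\eta_n(0)=P_n\eta^0$, $U_n(0-)=U^0$ and $\theta_n(0)=\min\{\theta^0,n\}$. Suppose that the approximation is known up to time $t_j$. Define
\begin{gather*}
W_j=\operatorname{span}\big\{w_l:\ l\le n,\ \dist(\supp w_l,\Sigma_{\eta_n(t_j)})\ge d/n\big\},\qquad
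\cX_j(\eta)=\cF_\eta\cP_n+\big(W_j\times\{0\}\big).
\end{gather*}
For $t\in I_j$ let $\mu_n(t)=\mu_i(\theta_n(t-\tau))$ in $\Omega^i_{\eta_n(t-\tau)}$ if $j\ge1$, and let $\mu_n=\mu_0^1$ if $j=0$. Then perform three operations.

\smallskip\noindent(a) \emph{Projection.} Let $U_n(t_j)$ be the $\cH$-orthogonal projection of $U_n(t_j-)$ onto $\cX_j(\eta_n(t_j))$. The kinetic energy lost is
\[
\ell_j=\tfrac12\|U_n(t_j-)\|_\cH^2-\tfrac12\|U_n(t_j)\|_\cH^2\ge0 .
\]
(b) \emph{Mechanics.} On $I_j$ find $\eta_n(t)\in\cP_n$ and $U_n=(u_n,\partial_t\eta_n)\in\cX_j(\eta_n(t))$ such that
\begin{equation}\label{ode}
(\partial_tU_n,\Phi)_\cH=\int_\Omega(u_n\otimes u_n-\mu_nDu_n):\nabla\psi-\langle DK(\eta_n),b\rangle\qquad\text{for all }\Phi=(\psi,b)\in\cX_j(\eta_n(t)).
\end{equation}
(c) \emph{Heat.} On $I_j$ solve the linear heat equation of \eqref{system}, with its transmission and boundary conditions, for the velocity $u_n$, the shell $\eta_n$ and the source
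\[
f_n=\mu_n|Du_n|^2+\frac{\ell_j}{\tau|\Omega|}.
\]

\begin{prop}\label{approx}
The scheme is well defined on $[0,T]$. We have $m\le\eta_n\le M$ and $\theta_n\ge\gamma$. The field $u_n(t)\in C^1_c(\Omega)$ is solenoidal and satisfies $u_n\circ\varphi_{\eta_n}=\partial_t\eta_n\nu$. Moreover the following identities hold.

\smallskip\noindent\emph{(i)} For $t\in I_j$,
\begin{equation}\label{mech}
\tfrac12\|U_n(t)\|_\cH^2+K(\eta_n(t))+\int_0^t\!\!\int_\Omega\mu_n|Du_n|^2+\sum_{j'\le j}\ell_{j'}=\tfrac12\|U^0\|_\cH^2+K(P_n\eta^0).
\end{equation}
\emph{(ii)} Let $\Phi=(\psi,b)\in\cT$ satisfy $\Phi(\sigma)\in\cX_j(\eta_n(\sigma))$ for all $j$ and all $\sigma\in I_j\cap[t',t]$. Then
\begin{equation}\label{momn}
(U_n,\Phi)_\cH\Big|_{t'}^t=\int_{t'}^t\Big((U_n,\partial_t\Phi)_\cH+\int_\Omega(u_n\otimes u_n-\mu_nDu_n):\nabla\psi-\langle DK(\eta_n),b\rangle\Big).
\end{equation}
If $t'=0$, then $U_n(0)$ may be replaced by $U^0$.

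\smallskip\noindent\emph{(iii)} If $S'$, $\zeta_1$ and $\zeta_2$ are Lipschitz, then for all $t$
\begin{multline}\label{renorm}
\int_\Omega c_nS(\theta_n)\zeta_n\Big|_0^t+\int_0^t\!\!\int_\Omega\Big(k_n\nabla\theta_n\cdot\nabla\big(S'(\theta_n)\zeta_n\big)-c_nS(\theta_n)(\partial_t+u_n\cdot\nabla)\zeta_n\Big)\\
+\lambda\int_0^t\!\!\int_{\Sigma_{\eta_n}}[\theta_n][S'(\theta_n)\zeta_n]=\int_0^t\!\!\int_\Omega f_nS'(\theta_n)\zeta_n .
\end{multline}
\end{prop}

\begin{proof}
We argue by induction on $j$. Since $\theta_n\ge\gamma$ on the earlier steps, on $I_j$ we have
\begin{equation}\label{mubound}
0<\min_i\mu_0^i\le\mu_n\le\max_i\mu_i(\gamma)<\infty .
\end{equation}

\emph{The mechanical step.} Take the elements $\cF_\eta b$, with $b$ running through a basis of the mean free polynomials in $\cP_n$, together with a basis of $W_j\times\{0\}$. They form a basis $e_l(\eta)$ of $\cX_j(\eta)$, because $b-\langle b\rangle_\eta$ vanishes only for constant $b$. By \eqref{Ebounds} this basis depends smoothly on $\eta\in\cP_n$, $m<\eta<M$, with values in $C^1(\overline\Omega)\times\cP_n$. Write $U_n=\sum_l\alpha_le_l(\eta_n)$. The second component of this identity expresses $\partial_t\eta_n$ through $(\eta_n,\alpha)$. Equation \eqref{ode} then determines $\partial_t\alpha$, whose coefficient is the Gram matrix of the $e_l(\eta_n)$. The resulting system for $(\eta_n,\alpha)$ is locally Lipschitz in the unknowns and bounded measurable in $t$. It has a local solution by Carath\'eodory's theorem.

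Taking $\Phi=U_n$ in \eqref{ode} removes the convective term and gives \eqref{mech}. Hence $\alpha$ stays bounded. By \eqref{holder} and \eqref{T},
\[
\|\eta_n(t)-P_n\eta^0\|_{L^\infty}\le\frac d4,\qquad\|\eta_n(t)-\eta_n(t_j)\|_{L^\infty}\le C_0\tau^{1/3}=\frac d{4n}.
\]
The first bound keeps $\eta_n$ in $[m+\frac d4,M-\frac d4]$, so the solution exists on $\overline{I_j}$. The second shows that the fields in $W_j$ vanish on $\Sigma_{\eta_n(t)}$. Therefore $u_n\circ\varphi_{\eta_n}=\partial_t\eta_n\nu$.

On each step, \eqref{momn} is \eqref{ode} integrated by parts in time. The steps fit together because $U_n(t_j)-U_n(t_j-)$ is orthogonal to $\Phi(t_j)$.

\emph{The thermal step.} Let $X(t,\cdot)$ be the flow of $u_n$ with $X(t_j,\cdot)=\mathrm{id}$. It is a volume preserving $C^1$ diffeomorphism of $\Omega$, Lipschitz in $t$. Since $\partial_t\varphi_{\eta_n}=u_n\circ\varphi_{\eta_n}$, it maps $\varphi_{\eta_n(t_j)}(y)$ to $\varphi_{\eta_n(t)}(y)$. Hence it maps the phases $\Omega^i_*=\Omega^i_{\eta_n(t_j)}$ onto the phases at time $t$. Let
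\[
H=L^2(\Omega;c_n(t_j)\,dx),\qquad\mathcal V=H^1(\Omega^1_*)\times H^1(\Omega^2_*)\ \text{ if }\lambda<\infty,\qquad\mathcal V=H^1(\Omega)\ \text{ if }\lambda=\infty .
\]
For $\Theta=\theta_n\circ X$, problem (c) reads
\[
\langle\partial_t\Theta,Z\rangle+\int_\Omega k_n(t_j)\,(\nabla X)^{-T}\nabla\Theta\cdot(\nabla X)^{-T}\nabla Z+\lambda\int_\Gamma[\Theta][Z]\,|\nu_{\eta_n(t)}|=\int_\Omega(f_n\circ X)Z\qquad(Z\in\mathcal V).
\]
The coefficients and the source are bounded, and the matrix is uniformly elliptic. Lions' theorem gives a solution with $\Theta(t_j)=\theta_n(t_j)$.

Now take $Z=S'(\Theta)\tilde\zeta$ with $\tilde\zeta=\zeta_n\circ X$. We use the chain rule
\[
\langle\partial_t\Theta,S'(\Theta)\tilde\zeta\rangle=\frac d{dt}\int_\Omega c_n(t_j)S(\Theta)\tilde\zeta-\int_\Omega c_n(t_j)S(\Theta)\,\partial_t\tilde\zeta,
\]
which follows by smoothing $\Theta$ in time. Since $\partial_t\tilde\zeta=((\partial_t+u_n\cdot\nabla)\zeta_n)\circ X$, returning to Eulerian coordinates and adding the steps gives \eqref{renorm}.

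Finally let $\zeta=1$ and $S(\theta)=-(\gamma-\theta)_+^2$. This $S$ is concave and non-decreasing. So the diffusion and interface terms in \eqref{renorm} are non-positive, and the right hand side is non-negative. Thus $\int_\Omega c_nS(\theta_n(t))\ge\int_\Omega c_nS(\theta_n(0))=0$, which means $\theta_n\ge\gamma$. This closes the induction.
\end{proof}

\subsection{Uniform estimates}

From now on constants do not depend on $n$. We use \eqref{mech}, \eqref{mubound}, the identity $\|\nabla u_n\|_{L^2}^2=2\|Du_n\|_{L^2}^2$ and Lemmas \ref{koiter} and \ref{embed}. For $s<\frac12$ they give
\begin{equation}\label{bounds}
\sup_t\big(\|U_n\|_\cH+\|\eta_n\|_{H^2}\big)+\int_0^T\big(\|u_n\|_{H^1}^2+\|\partial_t\eta_n\|_{H^s}^2\big)+\int_Qf_n\le C .
\end{equation}
By interpolation, $u_n$ is bounded in $L^{10/3}(Q)$ and $u_n\otimes u_n$ is bounded in $L^{4/3}(0,T;L^2(\Omega))$.

Add \eqref{mech} to \eqref{renorm} with $S(\theta)=\theta$ and $\zeta=1$. The result is
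\begin{equation}\label{energyn}
\tfrac12\|U_n(t)\|_\cH^2+K(\eta_n(t))+\int_\Omega(c_n\theta_n)(t)+r_n(t)=\tfrac12\|U^0\|_\cH^2+K(P_n\eta^0)+\int_\Omega(c_n\theta_n)(0).
\end{equation}
Here $r_n(t)=\ell_j(t_{j+1}-t)/\tau\ge0$ on $I_j$ is the lost energy that has not yet been released as heat. It satisfies $\int_0^Tr_n\le\tau\sum_j\ell_j\le C\tau$. The right hand side of \eqref{energyn} tends to $\mathbb E_0$.

\begin{lemma}\label{thetabounds}
For $1\le q<\frac53$ and $1\le p<\frac54$,
\[
\|\theta_n\|_{L^\infty(0,T;L^1)}+\|\theta_n\|_{L^q(Q)}+\|\nabla\theta_n\|_{L^p(Q)}\le C .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{energyn}. For $0<\omega<1$ use \eqref{renorm} with $\zeta=1$ and $S(\theta)=\theta^{1-\omega}$ on $[\gamma,\infty)$. The interface term and the source have a favourable sign, so $\int_Q\theta_n^{-1-\omega}|\nabla\theta_n|^2\le C$. Thus $g_n=\theta_n^{(1-\omega)/2}$ is bounded in $L^\infty L^2\cap L^2H^1$ in each phase. For $2<r<6$, H\"older's inequality and Lemma \ref{embed} give
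\[
\int_Qg_n^{4-4/r}\le\int_0^T\|g_n\|_{L^2}^{2-4/r}\|g_n\|_{L^r}^2\le C .
\]
Taking $\omega$ close to $0$ and $r$ close to $6$ yields the $L^q$ bound. Finally,
\[
\int_Q|\nabla\theta_n|^p\le\Big(\int_Q\theta_n^{-1-\omega}|\nabla\theta_n|^2\Big)^{p/2}\Big(\int_Q\theta_n^{(1+\omega)p/(2-p)}\Big)^{1-p/2},
\]
and $(1+\omega)p/(2-p)<\frac53$ for small $\omega$.
\end{proof}

\begin{lemma}\label{regularity}
The sequence $\eta_n$ is bounded in $L^2(0,T;H^{2+s}(\Gamma))$ for every $s<\frac12$.
\end{lemma}

\begin{proof}
Let $0<s<\frac12$ and $|h|\le1$, and put $\varepsilon=|h|^{2s}$. The function $b=\delta_{-h}\delta_h\eta_n$ belongs to $\cP_n$. Hence
\[
\Phi=\cF_{\eta_n}b=(E\beta,\ b-\varkappa),\qquad\varkappa=\langle b\rangle_{\eta_n},\quad\beta=J_{\eta_n}(b-\varkappa),
\]
may be used in \eqref{momn}. By \eqref{dd} and \eqref{bounds}, uniformly in time,
\[
\|b\|_{L^\infty}+\|b\|_{H^1}+\|\partial_tb\|_{H^{-1}}\le C\varepsilon .
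\]
The function $J_{\eta_n}$ is bounded in $H^2$, so it is a bounded multiplier on $H^1$ and on $H^{-1}$. Also $\partial_tJ_{\eta_n}$ is bounded in $L^2$. The product rule therefore gives
\[
|\varkappa|+|\partial_t\varkappa|+\|\beta\|_{H^1}+\|\partial_t\beta\|_{H^{-1}}\le C\varepsilon .
\]
In addition, \eqref{dd} gives $|\int_\Gamma\partial_t\eta_n\,\partial_tb|\le C\varepsilon\|\partial_t\eta_n\|_{H^s}^2$. Inserting these bounds and \eqref{Ebounds} into \eqref{momn}, we find
\[
\int_0^T\langle DK(\eta_n),b\rangle\le C\varepsilon+C\varepsilon\int_0^T\big(\|u_n\|_{H^1}+\|u_n\otimes u_n\|_{L^2}+\|\partial_t\eta_n\|_{H^s}^2\big)\le C\varepsilon .
\]
By \eqref{garding}, $\int_0^T\|\delta_h\nabla^2\eta_n\|_{L^2}^2\le C|h|^{2s}$. Integrating against $|h|^{-2-2s'}dh$ over $|h|\le1$ bounds $\eta_n$ in $L^2(0,T;H^{2+s'})$ for $0<s'<s$.
\end{proof}

\section{Passage to the limit and proof of Theorem \ref{main}}\label{sec4}

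We pass to subsequences without relabeling. By \eqref{bounds} and the Arzel\`a--Ascoli theorem, and then by Lemma \ref{regularity} and interpolation,
\begin{equation}\label{etaconv}
\eta_n\to\eta\quad\text{in }C([0,T];W^{1,r}(\Gamma))\text{ for all }r<\infty,\text{ and in }L^2(0,T;H^2(\Gamma)).
\end{equation}
In particular $\eta(0)=\eta^0$ and $m\le\eta\le M$. We shall use the following observation twice.

\smallskip\noindent$(*)$ \emph{Suppose that $w_l$ is free for $\eta(t)$ for all $t$ in a compact set $I\subset[0,T]$. Then, for large $n$, we have $w_l\in W_j$ whenever $I_j$ meets $I$.}

\smallskip\noindent
Indeed, the distance from $\supp w_l$ to $\Sigma_{\eta(t)}$ has a positive minimum on $I$, while $\eta_n\to\eta$ uniformly, $\tau\to0$ and $d/n\to0$.

\subsection{Compactness of the velocities}

\begin{prop}\label{velocities}
There is $U=(u,\partial_t\eta)$ such that $U_n(t)\rightharpoonup U(t)$ in $\cH$ for every $t\in[0,T]$, and $U_n\to U$ in $L^r(0,T;\cH)$ for every $r<\infty$.
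\end{prop}

\begin{proof}
Let $\Phi_n$ be one of the following:
\begin{itemize}
\item $\cF_{\eta_n}b$ on $[0,T]$, where $b$ is a fixed trigonometric monomial;
\item $(w_l,0)$ on a compact interval on which $w_l$ is free for $\eta(t)$.
\end{itemize}
For large $n$ it may be used in \eqref{momn}, by $(*)$ in the second case. Uniformly in $t$ and $n$, $\Phi_n$ is bounded in $H^1\times H^2$ and $\partial_t\Phi_n$ is bounded in $\cH$. So the integrand in \eqref{momn} is bounded in $L^{4/3}$ in time, and the functions $t\mapsto(U_n,\Phi_n)_\cH$ are bounded and equicontinuous. For each $l$, the set of times at which $w_l$ is free is relatively open, hence a countable union of compact intervals. By the Arzel\`a--Ascoli theorem and a diagonal argument, all these functions converge along one subsequence.

Fix $t$. We have $U_n(t)\in\cH_{\eta_n(t)}$, so by \eqref{stable} every weak cluster point of $U_n(t)$ lies in $\cH_{\eta(t)}$. Since $\cF_{\eta_n(t)}b\to\cF_{\eta(t)}b$ in $\cH$, the difference of two cluster points is orthogonal to all elements listed in Lemma \ref{density}(a). Hence it vanishes, and $U_n(t)$ has a weak limit $U(t)$. By dominated convergence, $U$ is also the weak limit in $L^2(0,T;\cH)$. Its second component is therefore $\partial_t\eta$.

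The space $\mathcal Z=H^1(\Omega)\times H^{1/4}(\Gamma)$ embeds compactly in $\cH$. So for each $\varepsilon>0$ there is an orthogonal projection $P$ of finite rank in $\cH$ with $\|V-PV\|_\cH\le\varepsilon\|V\|_{\mathcal Z}$. By \eqref{bounds},
\[
\|U_n-U\|_{L^2(0,T;\cH)}\le\|P(U_n-U)\|_{L^2(0,T;\cH)}+C\varepsilon .
\]
The first term on the right tends to zero by dominated convergence. This proves the claim for $r=2$. The uniform bound in $\cH$ gives it for all $r<\infty$.
\end{proof}

It follows that $u_n\to u$ in $L^3(Q)$, that $\nabla u_n\rightharpoonup\nabla u$ in $L^2(Q)$, and that $u_n\otimes u_n\rightharpoonup u\otimes u$ in $L^{4/3}(0,T;L^2)$. Moreover $\dv u=0$, and Lemma \ref{traceconv} gives $\tr_iu=\partial_t\eta\,\nu$.

\subsection{Compactness of the temperature}

Let $I\times B\Subset Q^i$, where $B$ is a ball. For large $n$ this cylinder lies in $Q^i_n$. By \eqref{renorm} with $S(\theta)=\theta$, we have there
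\[
c_i\partial_t\theta_n=k_i\Delta\theta_n-c_i\dv(\theta_nu_n)+f_n .
\]
By Lemma \ref{thetabounds} and \eqref{bounds}, the functions $\nabla\theta_n$, $\theta_nu_n$ and $f_n$ are bounded in $L^1$. So the right hand side is bounded in $L^1(I;H^{-3}(B))$. The Aubin--Lions--Simon lemma makes $\theta_n$ relatively compact in $L^1(I\times B)$. Countably many such cylinders cover almost all of $Q$, so we may assume that $\theta_n\to\theta$ a.e. By Vitali's theorem and Lemma \ref{traceconv}, for $1\le q<\frac53$ and $1\le p<\frac54$,
\begin{equation}\label{thetaconv}
\theta_n\to\theta\ \text{in }L^q(Q),\qquad\nabla\theta_n\rightharpoonup\nabla\theta\ \text{in }L^p(Q),\qquad\tr_i\theta_n\to\tr_i\theta\ \text{in }L^p((0,T)\times\Gamma)\text{ and a.e.}
\end{equation}
Hence $\theta\ge\gamma$, and $[\theta]=0$ if $\lambda=\infty$. Together with the uniform bounds, this proves items (i), (ii) and (v) of Definition \ref{def}.

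The undelayed viscosities $\sum_i\one_{Q^i_n}\mu_i(\theta_n)$ are bounded and converge to $\mu$ a.e., hence in $L^1(Q)$. Translations are continuous in $L^1$, so $\mu_n\to\mu$ in $L^1(Q)$, and we may assume a.e.\ convergence.

Along a further subsequence, almost every $t$ is \emph{good} in the sense that
\[
U_n(t)\to U(t)\text{ in }\cH,\qquad\eta_n(t)\to\eta(t)\text{ in }H^2,\qquad\theta_n(t)\to\theta(t)\text{ in }L^1,\qquad r_n(t)\to0 .
\]
At good times \eqref{energyn} passes to the limit and gives the energy equality \eqref{energy}.

\subsection{Passage to the limit in the momentum balance}

Suppose that $\Phi_n\to\Phi$ in $\cT$ and that $\Phi_n$ may be used in \eqref{momn} on $[0,T]$ for large $n$. Then \eqref{mom} holds for $\Phi$ and all $t$. This follows from the convergences above and from $\cT\subset C([0,T];\cH)$. For the elastic term, note that $DK(\eta_n)$ is uniformly bounded in $H^{-2}$ and converges to $DK(\eta)$ at good times.

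Let $\Phi=(\psi,b)$ be admissible. For a.e.\ $t$ we have $\eta(t)\in H^{2+s}\subset C^1$, and the divergence theorem in $\Omega^2_{\eta(t)}$ gives $\int_\Gamma J_\eta b=0$. Hence
\[
\Phi=\cF_\eta b+(\psi_0,0),\qquad\tr\psi_0=0 .
\]
We treat the two parts separately.

For the first part take $\Phi_n=\cF_{\eta_n}P_nb$. We have $P_nb\to b$ in $H^1L^2\cap L^4H^2$. By \eqref{etaconv} and Proposition \ref{velocities},
\[
J_{\eta_n}\to J_\eta\ \text{ in }C([0,T];W^{1,4}),\qquad\partial_tJ_{\eta_n}\to\partial_tJ_\eta\ \text{ in }L^4L^2 .
\]
Since $H^2\subset L^\infty$, the product rule shows that $\langle P_nb\rangle_{\eta_n}$ converges in $H^1(0,T)$, and that $J_{\eta_n}(P_nb-\langle P_nb\rangle_{\eta_n})\to J_\eta b$ in $H^1L^2\cap L^4H^1$. By \eqref{Ebounds}, $\Phi_n\to\cF_\eta b$ in $\cT$. So \eqref{mom} holds for $\cF_\eta b$.

The second part $(\psi_0,0)$ is then admissible. By $(*)$, each term $(\alpha(t)w_l,0)$ of Lemma \ref{density}(b) may itself be used in \eqref{momn} for large $n$, so it satisfies \eqref{mom}. Both sides of \eqref{mom} are linear and continuous on $\cT$. Hence \eqref{mom} holds for $(\psi_0,0)$, and thus for $\Phi$.

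\subsection{The heat and entropy inequalities}

Let $t$ be a good time. Take $S(\theta)=\theta$ and $\zeta_i\ge0$ in \eqref{renorm}. The functions $c_n$, $k_n$, $\zeta_n$ and $\nabla_{t,x}\zeta_n$ are bounded and converge a.e. We have $\theta_nu_n\to\theta u$ in $L^1$, because $\theta_n$ converges in $L^{3/2}$ and $u_n$ in $L^3$. By \eqref{etaconv}, $|\nu_{\eta_n}|\to|\nu_\eta|$ in every $L^r$ with $r<\infty$. With \eqref{thetaconv}, the left hand side of \eqref{renorm} therefore converges to that of \eqref{heat}. On the right we use $f_n\ge\mu_n|Du_n|^2$ and $\sqrt{\mu_n\zeta_n}\,Du_n\rightharpoonup\sqrt{\mu\zeta}\,Du$ in $L^2$. Weak lower semicontinuity gives \eqref{heat}.

Next let $S$ be concave and non-decreasing, and assume first that $S''$ is bounded on $[\gamma,\infty)$. Taking $\zeta_1=\zeta_2=\phi(t)$ in \eqref{renorm} and dropping the source gives \eqref{entropy} for $\theta_n$. Its left hand side converges, because $S$ is Lipschitz on $[\gamma,\infty)$. Both terms on its right hand side have non-negative integrands. For the interface term we apply Fatou's lemma. For the other term, the factor $\sqrt{-\phi k_nS''(\theta_n)}$ is bounded and converges a.e. So its product with $\nabla\theta_n$ converges weakly in $L^1$, and the $L^2$ norm is lower semicontinuous under this convergence. This proves \eqref{entropy} for such $S$.

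For general $S$ define $S_L$ on $[\gamma,\infty)$ by
\[
S_L(\gamma)=S(\gamma),\qquad S_L'(\theta)=S'(\infty)+\int_\theta^\infty\min\{-S'',L\}.
\]
Then \eqref{entropy} holds for $S_L$. As $L\to\infty$, the quantities $S_L$, $-S_L''$ and $-[\theta][S_L'(\theta)]$ increase to the corresponding ones for $S$. Since $|S(\theta)|\le C(1+\theta)$ on $[\gamma,\infty)$, monotone and dominated convergence give \eqref{entropy} for $S$.

Thus $(u,\theta,\eta)$ is a bounded energy weak solution on $(0,T)$, with $T$ given by \eqref{T}.

\subsection{Maximal interval of existence}

Choose a good time $T_1\in(T/2,T)$. The state $(U,\theta,\eta)(T_1)$ satisfies the assumptions of Theorem \ref{main}. By \eqref{energy} its total energy is again $\mathbb E_0$. So the construction can be restarted from it with the same constant $C_0$. The relations \eqref{mom}--\eqref{entropy} on $[0,T_1]$ and on $[T_1,t]$ add up to those on $[0,t]$, so the two pieces form one weak solution.

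Iterating, we obtain times $T_j\nearrow T_F\in(0,\infty]$ with
\[
T_{j+1}-T_j\ge\frac12\Big(\frac{d_j}{4C_0}\Big)^3,
\]
where $d_j$ is the distance from the range of $\eta(T_j)$ to $\{a_-,a_+\}$. The resulting triple is a weak solution on $(0,T)$ for every $T<T_F$. If $T_F<\infty$, then $d_j\to0$. By \eqref{energy} and \eqref{holder}, $\eta(t)$ converges uniformly as $t\nearrow T_F$. The limit is continuous on the compact set $\Gamma$, so it takes the value $a_-$ or $a_+$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
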